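\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{How to Recognize an Attractive Action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A designer who changes an action's payoffs may want to keep everyone who chose it over a rival, whatever their beliefs and however risk averse they are. Pease and Whitmeyer show that she succeeds exactly when the new action dominates a mixture of the old action and the rival, and strictly beats the rival in each state in which the old action did. We give a short, direct proof. We write down the mixture's weight and verify it using two kinds of decision-maker, one risk neutral and one with exponential utility. The proof also shows that assuming prudence or nonincreasing absolute risk aversion leaves the characterization unchanged.
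\end{abstract}

\maketitle

\noindent\textbf{\textit{JEL Classifications:}} D80; D81

\section{Introduction}

An insurer sells a contract \(a\) in competition with a contract \(b\), and is thinking of replacing it with \(\hat a\). Its customers are risk averse, but it knows neither their utilities nor the odds they attach to the states of the world. Which replacements are sure not to send any of them to the competitor?

\citet{PW} answer this question. In every state, \(\hat a\) must pay at least \(\lambda a+(1-\lambda)b\), for a single weight \(\lambda\in[0,1]\); and it must pay strictly more than \(b\) wherever \(a\) does. These conditions suffice because utility is concave. The substance of their theorem is that the conditions are also necessary.

One might hope to obtain necessity from risk-neutral customers alone. But anyone risk neutral who accepts a bet also accepts it at twice the stakes, so such customers cannot exclude weights above one. For that we need a very risk-averse decision-maker (DM), and here a complication arises. Her attention goes to the states in which she is poorest, so her choices depend on how payoffs compare \emph{across} states. The theorem says nothing about such comparisons.

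Our proof removes this complication by using exponential utility. For an exponential DM, shifting all payoffs in a state has the same effect as rescaling that state's probability. By choosing her belief, we can therefore measure payoffs from a different origin in each state. With the right origins, the hard step of the theorem comes down to the fact that \(e^{kx}\) stays bounded as \(k\to\infty\) only if \(x\leq 0\).

We set out the model in \S\ref{model} and prove the theorem in full in \S\ref{main}. The same proof covers smaller classes of utilities (\S\ref{narrow}). Reversing the sign of the exponent yields Pease and Whitmeyer's companion theorem, in which the DM need not be risk averse (\S\ref{broad}).

\subsection{Related Work}

Theorems \ref{thm} and \ref{thm2} below are Theorems 3.1 and 3.3 of \citet{PW}, whose proofs are the only earlier ones we know. To establish necessity in the first, they introduce an auxiliary notion of dominance on pairs of states. Supposing it fails, they deduce an ordering of the payoffs, construct a kinked utility, and compute two indifference beliefs. They sign the difference between these beliefs in a limit, in two cases that depend on how payoffs compare across states. A second lemma then assembles the pairwise weights into one.

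We keep several of their ideas: concavity for sufficiency, beliefs on two states, and the use of both risk neutrality and extreme risk aversion. Our weight is the upper bound that appears in their Lemma A.2; taking such an infimum of ratios is also the usual way to prove Farkas' lemma with one constraint. What is new is the exponential test \eqref{loss} and the direct verification built around it. We need no auxiliary notion of dominance, no comparison of indifference beliefs, and no comparison of payoffs across states. Nor do states in which \(a\) and \(b\) tie need separate treatment.

The nearest subsequent paper is \citet{W}, who lets both actions change in an environment with ordered states and actions. He also works with indifference beliefs and kinked utilities, and uses the order structure to reduce the number of cases.

Two of our ingredients are familiar from other settings. Absorbing a random payoff into the probability measure is a standard device in exponential hedging; see \citet{D}. Using extreme risk attitudes to reach ordinal conclusions is an idea from the study of dominance in games; see \citet{B} and especially \citet{We}. We invoke no result from any of these papers.

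\section{Model}\label{model}

The setting is that of \citet{PW}. Let \(\Theta\) be a compact metrizable space of states and \(\Delta\) the set of Borel probability measures on it. An \emph{action} is a bounded Borel function \(f\colon\Theta\to\mathbb R\), which pays \(f_\theta\) in state \(\theta\). Action \(f\) \emph{dominates} \(g\) if \(f_\theta\geq g_\theta\) in every state. We fix actions \(a\) and \(b\), neither of which dominates the other. In particular, the set
\[
\mathcal A\coloneqq\{\theta\in\Theta\colon a_\theta>b_\theta\}
\]
is nonempty.

Write \(\mathcal U_\uparrow\) for the continuous, strictly increasing functions \(u\colon\mathbb R\to\mathbb R\), and \(\mathcal U_{RA}\) for the concave ones among them. A DM with belief \(\mu\) and utility \(u\) ranks actions by \(\mathbb E_\mu u(f)\). Her weak and strict preferences are \(\succeq\) and \(\succ\).

\begin{definition}
An action \(\hat a\) is \emph{\(b\)-superior} to \(a\) over \(\Delta\) and \(\mathcal U\) if every DM with \(\mu\in\Delta\) and \(u\in\mathcal U\) satisfies both
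\[
a\succeq b\ \Rightarrow\ \hat a\succeq b
\qquad\text{and}\qquad
a\succ b\ \Rightarrow\ \hat a\succ b.
\]
\end{definition}

\section{Robust Improvements}\label{main}

For any real number \(w\), let \(a^w\coloneqq b+w(a-b)\). When \(w\in[0,1]\), this is a \emph{mixture} of \(a\) and \(b\).

\begin{theorem}[Pease and Whitmeyer]\label{thm}
For \(\hat a\) to be \(b\)-superior to \(a\) over \(\Delta\) and \(\mathcal U_{RA}\), it is necessary and sufficient that \(\hat a>b\) on \(\mathcal A\) and that \(\hat a\) dominate \(a^\lambda\) for some \(\lambda\in[0,1]\).
\end{theorem}

\begin{proof}
\((\Leftarrow)\) Since \(u\) is increasing and concave, in every state
\begin{equation}\label{concave}
u(\hat a)-u(b)\geq\lambda\bigl(u(a)-u(b)\bigr).
\end{equation}
Taking expectations shows that weak preference is preserved, and strict preference too if \(\lambda>0\). If \(\lambda=0\), then \(\hat a\geq b\) everywhere, strictly on \(\mathcal A\). As \(a\succ b\) requires \(\mu(\mathcal A)>0\), it again implies \(\hat a\succ b\).

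\smallskip
\noindent\((\Rightarrow)\) A DM who is certain of a state \(s\in\mathcal A\) has \(a\succ b\), so \(\hat a_s>b_s\). Define
\[
\lambda_s\coloneqq\frac{\hat a_s-b_s}{a_s-b_s}>0,
\qquad
W\coloneqq\{\lambda_s\colon s\in\mathcal A\}\cup\{1\},
\qquad
\lambda\coloneqq\inf W\in[0,1].
\]
For \(s\in\mathcal A\), we have \(\hat a_s=a^{\lambda_s}_s\geq a^\lambda_s\). Now fix \(t\notin\mathcal A\). As \(a^w_t\) is continuous in \(w\), it is enough to show that \(\hat a_t\geq a^w_t\) for each \(w\in W\).

\smallskip
\emph{The weight \(\lambda_s\).} Take \(u(x)=x\), and give \(s\) and \(t\) probabilities proportional to \(b_t-a_t\geq0\) and \(a_s-b_s>0\). This DM is indifferent among \(a\), \(b\), and \(a^{\lambda_s}\), so \(b\)-superiority gives \(\hat a\succeq a^{\lambda_s}\). These two actions agree at \(s\), and \(t\) has positive probability. Hence \(\hat a_t\geq a^{\lambda_s}_t\).

\smallskip
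\emph{The weight \(1\).} Pick any \(s\in\mathcal A\). For \(k>0\), take \(u(x)=-e^{-kx}\), and give \(s\) and \(t\) probabilities proportional to \(2e^{kb_s}\) and \(e^{ka_t}\). This DM's expected utility from \(f\) is a negative multiple of the loss
\begin{equation}\label{loss}
L_k(f)\coloneqq 2e^{k(b_s-f_s)}+e^{k(a_t-f_t)}.
\end{equation}
We have \(2<L_k(b)\leq3\), because \(a_t\leq b_t\); and \(L_k(a)\to1\) as \(k\to\infty\), because \(b_s<a_s\). So for all large \(k\) she prefers \(a\) to \(b\), hence also \(\hat a\) to \(b\), and
\[
e^{k(a_t-\hat a_t)}\leq L_k(\hat a)\leq L_k(b)\leq3.
\]
This forces \(\hat a_t\geq a_t=a^1_t\).
\end{proof}

In words, \(\lambda_s\) is the fraction of \(a\)'s advantage over \(b\) that \(\hat a\) retains in state \(s\). The risk-neutral DM insists that \(\hat a\) retain no larger a fraction of \(a\)'s shortfall in any other state. The exponential DM insists that no shortfall grow at all. The tightest of these bounds is \(\lambda\).

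\begin{remark}
The case \(\lambda=0\) in the sufficiency proof cannot be dropped. Let \(\Theta=[-1,1]\), \(b_\theta=0\), \(a_\theta=\theta\), and \(\hat a_\theta=(\max\{\theta,0\})^2\). Then \(\hat a\) meets the theorem's conditions, but the only mixture it dominates is \(b\) itself.
\end{remark}

\subsection{Intuition}

Suppose the only states are \(s\) and \(t\), that \(a=(1,-1)\) is a bet on \(s\), and that \(b=(0,0)\) is declining to bet. For \(\hat a=(x,y)\), the DM who is sure of \(s\) requires \(x>0\). The risk-neutral test requires \(y\geq-x\), and the exponential test requires \(y\geq-1\). Together they say that \(x>0\) and that \(\hat a\) dominates the same bet at the stake \(\min\{x,1\}\).

Neither test is redundant. The action \((1/2,-1)\) fails only the risk-neutral one, and the doubled bet \((2,-2)\) fails only the exponential one. To see the latter failure, set \(k=\ln3\). The proof then prescribes the utility \(u(z)=-3^{-z}\) and the belief \((6/7,1/7)\), under which
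\[
\mathbb E_\mu u(a)=-\tfrac57\ >\ \mathbb E_\mu u(b)=-1\ >\ \mathbb E_\mu u(\hat a)=-\tfrac{29}{21}.
\]

\subsection{A Narrower Class of Utilities}\label{narrow}

The utilities in our necessity proof are smooth and do not depend on the actions. This gives a stronger statement at no extra cost.

\begin{corollary}\label{cor}
Theorem \ref{thm} remains true if \(\mathcal U_{RA}\) is replaced by any subclass that contains \(x\mapsto x\) and contains \(x\mapsto-e^{-kx}\) for arbitrarily large \(k\).
\end{corollary}

\begin{proof}
Sufficiency passes to subclasses. The necessity proof uses only these utilities, and needs only a sequence of values of \(k\) tending to infinity.
\end{proof}

Thus a designer gains no new robust improvements by learning that her risk-averse customers are prudent (\(u'''\geq0\)), or that their absolute risk aversion is nonincreasing, or even that it is constant.

\subsection{Beyond Risk Aversion}\label{broad}

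Once the DM may love risk, only the weights \(0\) and \(1\) survive.

\begin{theorem}[Pease and Whitmeyer]\label{thm2}
For \(\hat a\) to be \(b\)-superior to \(a\) over \(\Delta\) and \(\mathcal U_\uparrow\), it is necessary and sufficient that \(\hat a>b\) on \(\mathcal A\) and that \(\hat a\) dominate at least one of \(a\) and \(b\).
\end{theorem}

The proof, in Appendix \ref{app}, uses the risk-loving counterpart of \eqref{loss}.

\appendix

\section{Omitted Proof}\label{app}

\begin{proof}[Proof of Theorem \ref{thm2}]
\((\Leftarrow)\) For \(\lambda\in\{0,1\}\), inequality \eqref{concave} needs only monotonicity. The rest of the sufficiency proof of Theorem \ref{thm} applies unchanged.

\smallskip
\noindent\((\Rightarrow)\) Since \(\mathcal U_{RA}\subseteq\mathcal U_\uparrow\), Theorem \ref{thm} gives \(\hat a>b\) on \(\mathcal A\) and \(\hat a\geq\min\{a,b\}\) everywhere. If \(\hat a\) dominates neither \(a\) nor \(b\), there are therefore states \(s\) and \(t\), necessarily distinct, with
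\[
b_s\leq\hat a_s<a_s
\qquad\text{and}\qquad
a_t\leq\hat a_t<b_t.
\]
For \(k>0\), take \(u(x)=e^{kx}\), and give \(s\) and \(t\) probabilities proportional to \(2e^{-ka_s}\) and \(e^{-kb_t}\). Expected utility from \(f\) is a positive multiple of
\[
2e^{k(f_s-a_s)}+e^{k(f_t-b_t)}.
\]
As \(k\to\infty\), this tends to \(2\) for \(f=a\), to \(1\) for \(f=b\), and to \(0\) for \(f=\hat a\). So \(a\succ b\succ\hat a\) for large \(k\), contradicting \(b\)-superiority.
\end{proof}

\end{document}
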